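\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\def\al{\alpha}
\def\bN{\mathbf N}
\def\vol{\operatorname{vol}}

\begin{document}

\title[]{Positivity of canonical coordinates by dissection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler and Rivoal [{\it J. Aust.\ Math.\ Soc.} {\bf 92} (2012),
195--235] showed that the canonical coordinates in Zudilin's
hypergeometric family, among them that of the quintic threefold, have
positive Taylor coefficients. Their proof rests on a theorem of Kaluza
about reciprocal power series. We give a direct proof, which uses no
induction and no quoted result. The coefficients of the two
hypergeometric series involved are volumes of sets of words, and cutting
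each word in two divides one series by the other. The same dissection
yields the radius of convergence of the canonical coordinates and a bound
for them on the closed disk of convergence.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the signs of the Taylor coefficients of a family of
canonical coordinates that goes back to Zudilin \cite{zud}. Its best
known member is the one that Candelas, de la Ossa, Green and Parkes
\cite{candelas} attached to the quintic threefold. Krattenthaler and
Rivoal proved that these coefficients are integers \cite{KRint}, and later
that they are positive \cite{KR}. Conjectural extensions of both
properties to several variables have been formulated by Bleau and
Sheridan \cite{BlSh}. Our purpose is to give a simpler proof of the
positivity theorem.

\medskip
We first recall the definitions. Fix a vector $\bN=(N_1,\dots,N_k)$ of
integers $N_j\ge2$. Let $\al_1,\dots,\al_\Phi$ be the list, with
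repetitions, of the fractions $r/N_j$, where $1\le j\le k$,
$1\le r\le N_j$ and $\gcd(r,N_j)=1$. All of them lie in the open interval
$(0,1)$. With $\varphi$ denoting Euler's function and $p$ running over
primes, put
$$
C_N:=N^{\varphi(N)}\prod_{p\mid N}p^{\varphi(N)/(p-1)},
\qquad C_{\bN}:=C_{N_1}\cdots C_{N_k}.
$$
For $m\ge0$, let
\begin{equation}\label{eq:BH}
\mathbf B_{\bN}(m):=C_{\bN}^m\prod_{\ell=1}^{\Phi}\frac{(\al_\ell)_m}{m!},
\qquad
\mathbf H_{\bN}(m):=\sum_{\ell=1}^{\Phi}\sum_{i=1}^{m}
\left(\frac1{i-1+\al_\ell}-\frac1i\right),
\end{equation}
where $(\al)_m=\al(\al+1)\cdots(\al+m-1)$, and form the power series
$$
\mathbf F_{\bN}(z):=\sum_{m=0}^\infty \mathbf B_{\bN}(m)z^m,
\qquad
\mathbf G_{\bN}(z):=\sum_{m=1}^\infty
\mathbf B_{\bN}(m)\mathbf H_{\bN}(m)z^m.
$$
The {\it canonical coordinate} is
$$
\mathbf q_{\bN}(z):=z\exp\big(\mathbf G_{\bN}(z)/\mathbf F_{\bN}(z)\big),
$$
and the {\it mirror map} is its inverse under composition. The quintic
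corresponds to $\bN=(5)$.

The following is Theorem~1.1 of \cite{KR}. We prove it in
Section~\ref{sec:pos}.

\begin{theo}\label{theo:1}
Let $N_1,\dots,N_k\ge2$ be integers. For every $m\ge1$, the coefficient
of $z^m$ in $\mathbf q_{\bN}(z)$ is positive.
\end{theo}

The proof in \cite[Sec.~2]{KR} has three steps. The sequence
$\mathbf B_{\bN}(m)$ is shown to be strictly log-convex, and
$\mathbf H_{\bN}(m)$ to be increasing. A strict form of a theorem of
Kaluza \cite[Satz~3]{kaluza} then gives the signs of the coefficients of
$1/\mathbf F_{\bN}$. Finally, a comparison lemma passes from
$1/\mathbf F_{\bN}$ to $\mathbf G_{\bN}/\mathbf F_{\bN}$. Delaygue, Rivoal
and Roques \cite{DRR} use the same scheme for more general parameters.

The shortest route that we know from earlier work replaces the last two
steps by a criterion of Jurkat \cite{jurkat}, which we quote from
\cite[Sec.~4]{BVV}: if $(b_m)$ is positive and log-convex and $(a_m/b_m)$
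is increasing, then the non-constant coefficients of
$\sum a_mz^m/\sum b_mz^m$ are non-negative. Criteria of this kind,
Kaluza's included, are proved by induction (cf.\
\cite[pp.~68~ff.]{hardy}). One subtracts suitable multiples of two
consecutive convolution identities, and finds the sign of each resulting
term from log-convexity.

That induction is already brief, but it can be dispensed with, together
with the identities and the sign analysis. We start from the same
monotonicity as the earlier proofs, and use it only to see that one
interval is contained in another. This shows that the coefficients of
$\mathbf G_{\bN}/\mathbf F_{\bN}$ are the volumes of explicit sets, each
of which visibly contains a box.

Cutting a word in front of its longest admissible suffix, as we shall do,
is a form of the first-passage decomposition of renewal theory (see
\cite[Ch.~XIII]{feller}). The link between log-convex sequences and
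renewal theory is classical (see \cite[Sec.~1.5]{kingman}), and our
``plain words'' are a discrete-time form of the random covering model
studied in \cite{FFS}. What we have not found in the literature is the
encoding of the harmonic factor $\mathbf H_{\bN}(m)$ by one negative
letter. It is this that lets the decomposition produce
$\mathbf G_{\bN}/\mathbf F_{\bN}$ in a single step.

\medskip
As a by-product, we recover parts $(i)$--$(iii)$ of Theorem~1.2 of
\cite{KR}. They are obtained there with the help of the singular
expansion of $\mathbf q_{\bN}(z)$ at $1/C_{\bN}$. The argument in
Section~\ref{sec:rad} needs no such expansion.

\begin{theo}\label{theo:2}
Let $N_1,\dots,N_k\ge2$ be integers.
\begin{enumerate}
\item[$(i)$] The series $\mathbf q_{\bN}(z)$ converges absolutely for
$\vert z\vert\le1/C_{\bN}$, and $\vert\mathbf q_{\bN}(z)\vert\le1$ on this
disk.
\item[$(ii)$] Its radius of convergence is $1/C_{\bN}$, and
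$z=1/C_{\bN}$ is a singular point.
\end{enumerate}
\end{theo}

The other results of \cite{KR}, on asymptotics, analytic continuation and
the mirror map, are not treated here. In what follows, $\bN$ is fixed and
we drop it from the notation.

\section{Proof of Theorem~\ref{theo:1}}
\label{sec:pos}

For real $x\ge1$, set
$$
\rho(x):=C\prod_{\ell=1}^{\Phi}\frac{x-1+\al_\ell}{x}.
$$
Since $0<\al_\ell<1$, each factor is positive and has a positive
derivative. Hence $\rho>0$ and $\rho'>0$. The definitions \eqref{eq:BH}
read
\begin{equation}\label{eq:rho}
\mathbf B(m)=\rho(1)\rho(2)\cdots\rho(m),\qquad
\mathbf H(m)=\sum_{i=1}^m\frac{\rho'(i)}{\rho(i)}.
\end{equation}

A {\it word\/} of length $m\ge0$ is a point $(x_1,\dots,x_m)$ of
$\mathbb R^m$. We write $uv$ for the concatenation of the words $u$ and
$v$. A suffix is regarded as a word in its own right, so that its letters
are numbered from~$1$. We call a word
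\begin{enumerate}
\item[$-$] {\it plain} if $x_i\in[0,\rho(i)]$ for all $i$ (in particular,
the empty word is plain);
\item[$-$] {\it marked\/} if this holds for all $i$ but one, and for that
one $x_i\in[-\rho'(i),0)$;
\item[$-$] {\it primitive} if it is marked and has no non-empty plain
suffix.
\end{enumerate}
Let $\mathcal A_m$, $\mathcal M_m$ and $\mathcal P_m$ be the sets of
plain, marked and primitive words of length $m$, respectively. Each is a
finite union of boxes. By \eqref{eq:rho}, the box $\mathcal A_m$ has
volume $\mathbf B(m)$, and the $m$ disjoint boxes that make up
$\mathcal M_m$ have total volume $\mathbf B(m)\mathbf H(m)$. (The single
point of $\mathbb R^0$ is given volume~$1$.)

The theorem follows at once from the next lemma, which is proved
immediately afterwards.

\begin{lem}\label{lem:cut}
For $m\ge1$, the set $\mathcal M_m$ is the disjoint union of the sets
$\mathcal P_j\times\mathcal A_{m-j}$, $1\le j\le m$.
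\end{lem}

Indeed, taking volumes gives
$\mathbf B(m)\mathbf H(m)=\sum_{j=1}^m\vol(\mathcal P_j)\,\mathbf B(m-j)$,
that is,
\begin{equation}\label{eq:vol}
\frac{\mathbf G(z)}{\mathbf F(z)}=\sum_{m=1}^\infty\vol(\mathcal P_m)\,z^m.
\end{equation}
A marked word whose last letter is negative is primitive, so that
\begin{equation}\label{eq:lower}
\vol(\mathcal P_m)\ge\mathbf B(m-1)\,\rho'(m)>0.
\end{equation}
Therefore all coefficients of $\exp(\mathbf G(z)/\mathbf F(z))$ are
positive, which is the assertion of Theorem~\ref{theo:1}.\hfill\qed

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $v$ be plain and let $u$ be any word. Since $\rho$ increases, the
letters of $v$ still lie in the intervals $[0,\rho(i)]$ after they are
moved to the right. Thus {\it $uv$ is plain if and only if $u$ is plain,
and marked if and only if $u$ is marked}. Applied to the suffixes of $u$,
the first statement shows that $u$ has no non-empty plain suffix if and
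only if $v$ is the longest plain suffix of $uv$. So a primitive word
followed by a plain word is marked, and every marked word arises in this
way exactly once, namely by cutting it in front of its longest plain
suffix.
\end{proof}

\begin{Remark}
(1) For $m=2$, the primitive words are those with a negative second
letter, and those with a negative first letter and $x_2>\rho(1)$. For the
quintic we have $\rho(1)=120$, $\rho(2)=945$, $\rho'(1)=770$ and
$\rho'(2)=5505/8$. Hence $\vol(\mathcal P_1)=770$ and
$$
\vol(\mathcal P_2)=120\cdot\tfrac{5505}{8}+770\cdot(945-120)=717825,
$$
in agreement with the familiar expansion
$\mathbf q_{(5)}(z)=z+770z^2+1014275z^3+\cdots$.

(2) Of the function $\rho$, only $\rho>0$ and $\rho'>0$ were used. The
proof therefore applies unchanged to
$\rho(x)=C\prod_\ell(x-1+\al_\ell)/(x-1+\beta_\ell)$, for any real
parameters with $0<\al_\ell<\beta_\ell$.
\end{Remark}

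\section{Proof of Theorem~\ref{theo:2}}
\label{sec:rad}

We need the limit of the increasing sequence $\mathbf H(m)$. Its value is
known (see \cite[Sec.~3]{KR}), and we include a derivation.

\begin{lem}\label{lem:lim}
We have $\lim_{m\to\infty}\mathbf H(m)=\log C$.
\end{lem}

\begin{proof}
For $N\ge1$, let $L_N$ be the sum of the convergent series
$\sum_{i\ge1}\big(\frac1{i-1+r/N}-\frac1i\big)$ over all $r$ with
$1\le r\le N$ and $\gcd(r,N)=1$. It suffices to show that $L_N=\log C_N$.
Sorting the fractions $1/N,2/N,\dots,N/N$ by their reduced denominators,
we get
$$
\sum_{d\mid N}L_d
=\lim_{m\to\infty}\sum_{r=1}^N\sum_{i=1}^m
\left(\frac N{N(i-1)+r}-\frac1i\right)
=\lim_{m\to\infty}N\sum_{n=m+1}^{Nm}\frac1n=N\log N.
$$
By M\"obius inversion,
$$
L_N=\sum_{d\mid N}\mu(d)\frac Nd\log\frac Nd
=\varphi(N)\log N+\varphi(N)\sum_{p\mid N}\frac{\log p}{p-1}=\log C_N.
$$
The second equality comes from the identity
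$\sum_{d\mid N}\mu(d)d^{-s}=\prod_{p\mid N}(1-p^{-s})$ and its derivative,
both taken at $s=1$.
\end{proof}

We now prove the two parts of the theorem.

\medskip
$(i)$ We have $\mathbf B(m)\le C^m$ because $\rho<C$, and
$0\le\mathbf H(m)\le\log C$ by Lemma~\ref{lem:lim}. For $0\le x<1/C$, the
series $\mathbf F(x)$ and $\mathbf G(x)$ therefore converge, and
$\mathbf G(x)\le\mathbf F(x)\log C$. As all terms are non-negative, we may
put $z=x$ in the identity
$\mathbf G(z)=\mathbf F(z)\sum_m\vol(\mathcal P_m)z^m$. This gives
$\sum_m\vol(\mathcal P_m)x^m\le\log C$, and by monotone convergence the
same bound holds at $x=1/C$. Hence the series $\mathbf q(z)$, whose
coefficients are non-negative, converges at $1/C$ to a value at most
$C^{-1}\exp(\log C)=1$. Both claims follow.

\medskip
$(ii)$ By \eqref{eq:vol} and \eqref{eq:lower}, the coefficient of
$z^{m+1}$ in $\mathbf q(z)$ is at least
$$
\mathbf B(m)\,\frac{\rho'(m)}{\rho(m)}
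\ge\mathbf B(m)\left(\frac1{m-1+\al_1}-\frac1m\right)
\ge\mathbf B(m)\,\frac{1-\al_1}{m^2}
$$
for $m\ge1$. Since $\rho(m)\to C$, we have $\mathbf B(m)^{1/m}\to C$. So
the radius of convergence is at most $1/C$, and by $(i)$ it equals $1/C$.
Finally, Pringsheim's theorem \cite[Theorem~IV.6]{FlSe} states that a
power series with non-negative coefficients and radius of convergence
$R\in(0,\infty)$ is singular at $R$. Thus $1/C$ is a singular
point.\hfill\qed

\def\refname{Bibliography}
\end{document}
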